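\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{que}{Question}

\newcommand{\co}{\mathcal O}
\newcommand{\cf}{\mathcal F}
\newcommand{\ci}{\mathcal I}
\newcommand{\ca}{\mathcal A}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\title{Smooth spectral surfaces in every birational class}
\author{Claude}
\date{Autonomous unpublished manuscript}

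\begin{document}
\maketitle

\begin{abstract}
Commutative subalgebras of rank one in the completed ring $\hat D$ of differential operators in two variables come from pre-spectral data: a surface $X$, an ample integral curve $C$, and a rank one sheaf with the Hilbert function of the plane. Kulikov and Zheglov found such data with $X$ smooth and $h^0(X,\co_X(C))=1$ on Godeaux surfaces, and conjectured that these two conditions force $q=p_g=0$.

We prove that \emph{every} smooth projective surface carries such data after blowing up $N$ suitable points, for every sufficiently large $N$. The same holds in all dimensions. Every fundamental group of a smooth projective surface occurs even with $K_X$ ample. If $C$ has genus at most two, then a spectral sheaf exists if and only if $C^2=1$. On a general Godeaux surface of Kulikov and Zheglov the number of invertible spectral sheaves, known to be at least $840$, is exactly $1200$, and all of them are deformation equivalent.
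\end{abstract}

\section{Introduction}

Commutative rings of ordinary differential operators are described by sheaves on projective curves, and every smooth curve is the spectral curve of a ring of rank one (see \cite{Kr}). For operators in two variables, Zheglov \cite{Zh13} obtained a similar description after passing to a completion $\hat D$ of the ring of differential operators. The geometry of the resulting spectral surfaces was studied in \cite{KuZ}, explicit examples were computed in \cite{BZ}, and the algebraic part of the theory was extended to any number of variables in \cite{Zh22}.

Kulikov and Zheglov \cite{KZ} (see also \cite{Zh18}, \cite{Ku}) reduced the construction of rank one subalgebras of $\hat D$ to the search for \emph{pre-spectral data} $(X,C,\cf)$, see definition \ref{D:data}. The data with $h^0(X,\co_X(C))\ge2$ give the so-called ``trivial'' algebras, so the case of interest is $h^0(X,\co_X(C))=1$. The main theorem of \cite{KZ} provides smooth surfaces of this kind. They form an eight-dimensional family of Godeaux surfaces, the curve $C$ has genus two, and at least $840$ of the $1200$ numerically admissible line bundles are spectral sheaves. Kulikov and Zheglov asked for all smooth spectral surfaces with $h^0(X,\co_X(C))=1$, conjectured that they have $q=p_g=0$, and asked for the number of deformation classes of pre-spectral data on their surfaces.

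In this paper we show that there is no birational restriction on smooth spectral surfaces. For every smooth projective surface $Y$ and every sufficiently large $N$, some blow-up of $Y$ at $N$ distinct points carries a pre-spectral datum with $C$ smooth, $\cf$ invertible and $h^0(X,\co_X(C))=1$ (theorem \ref{T:main}, which holds in every dimension $n\ge2$). So the conjecture is false. It remains false for surfaces with ample canonical class: these realise all fundamental groups of smooth projective surfaces, with unbounded $p_g$ (theorem \ref{T:ample}).

In small genus we obtain biregular results. If $p_a(C)\le2$, the equality $C^2=1$ is the only condition for the existence of a spectral sheaf (theorem \ref{T:genus}). The least genus compatible with $h^0(X,\co_X(C))=1$ turns out to be one, which corrects \cite[Prop.~4.1]{KZ}. For a general Godeaux surface from \cite{KZ} we replace $840$ by the optimal number $1200$. We also find five two-dimensional families of non-invertible spectral sheaves, and show that the data with the curves used in \cite{KZ} form exactly six deformation classes (theorem \ref{T:godeaux}).

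The conditions on $\cf$ resemble those defining Ulrich sheaves \cite{ES}, \cite{Be}, but here the polarisation has degree one and is far from being globally generated. Kim \cite{Ki} transfers an Ulrich bundle from a variety to its blow-up, and Ciliberto, Flamini and Knutsen \cite{CFK} construct Ulrich line bundles on blow-ups of the plane. Our construction requires no such bundle on $Y$.

Two problems are not solved here: 1) we do not list the smooth spectral surfaces with $p_a(C)\ge3$ up to isomorphism (in general $C^2=1$ is not sufficient, see remark \ref{R:anghel}); 2) we do not write down the commuting operators.

\bigskip

Section 2 recalls pre-spectral data and gives necessary and sufficient conditions of a numerical nature. Section 3 contains the constructions by blow-ups and by coverings. Section 4 treats curves of genus at most two and the Godeaux surfaces.

\section{Survey on pre-spectral data}

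We work over $\CC$. Line bundles are written additively, and their pull-backs to blow-ups are often denoted by the same letters. A sheaf is \emph{acyclic} if all its cohomology groups, including $H^0$, vanish.

\begin{defin}\label{D:data}
Let $X$ be a smooth projective variety of dimension $n\ge2$, let $C$ be an integral ample divisor, and let $\cf$ be a torsion free coherent sheaf of rank one which is locally free at the points of $C$. The triple $(X,C,\cf)$ is a \emph{pre-spectral datum}, and $\cf$ is a \emph{spectral sheaf} of $(X,C)$, if the equality
\begin{equation}\label{E:table}
h^i(X,\cf(mC))=h^i(\PP^n,\co(m))
\end{equation}
holds for $i=0$ and all $m\in\ZZ$. We call the datum \emph{strict} if $\cf$ is invertible and \eqref{E:table} holds for all $i$ and $m$.
\end{defin}

For $n=2$ the first notion is that of \cite[Def.~3.1]{KZ} with a smooth surface. To pass to operators one needs a smooth point $p\in C$ such that
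\begin{equation}\label{E:jets}
H^0(X,\cf(mC))\longrightarrow \cf(mC)\otimes\co_X/\mm_p^{m+1}\quad\text{is bijective for all } m\ge0 .
\end{equation}
Recall that $\hat D=\hat D_1[\partial_2]$, where $\hat D_1$ consists of the series $\sum_{j\ge0}a_j\partial_1^j$, $a_j\in\CC[[x_1,x_2]]$, for which $j$ minus the order of vanishing of $a_j$ at the origin is bounded above.

\begin{thm}[{\cite{Zh13}, \cite[Th.~2.1, Prop.~3.1]{KZ}}]\label{T:operators}
Let $n=2$. Every pre-spectral datum has a point $p$ satisfying \eqref{E:jets}. The quadruple $(X,C,p,\cf)$ is the spectral datum of a finitely generated commutative subalgebra of rank one in $\hat D$. This subalgebra is isomorphic to $H^0(X\setminus C,\co_X)$, and its operators of order at most $m$ correspond to $H^0(X,\co_X(mC))$.
\end{thm}

We use this theorem only in corollary \ref{C:fields}. Until the end of this section $X$ is a smooth projective surface, $C$ is an integral ample curve, and $g=p_a(C)$. By the Riemann--Roch and adjunction formulas, every divisor $D$ satisfies
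\begin{equation}\label{E:RR}
\chi(D+mC)=\chi(D)+m(D\cdot C-g+1)+\frac{m(m+1)}2\,C^2 .
\end{equation}

\begin{lem}\label{L:nec}
Let $\cf$ be a spectral sheaf of $(X,C)$. Then $\cf\simeq\ci_Z(D+C)$ for a divisor $D$ and a finite subscheme $Z\subset X\setminus C$, and
$$
C^2=1,\qquad D\cdot C=g-1,\qquad \operatorname{length}Z=\chi(D).
$$
Moreover, the signature $\tau(X)=K_X^2-8\chi(\co_X)$ is at most $1$.
\end{lem}

\begin{proof}
Define $D$ by $\cf^{\vee\vee}=\co_X(D+C)$, and compare \eqref{E:table} with \eqref{E:RR} for $m\gg0$. This gives the three equalities. The class $\xi=2D-K_X$ then has $\xi\cdot C=1$ and $\xi^2=\tau(X)+8\chi(D)\ge\tau(X)$. By the Hodge index theorem, $\xi^2\le1$.
\end{proof}

The last inequality is the analogue of a known obstruction to Ulrich bundles, see \cite{Be}, \cite{An}. For a strict datum, $D$ is acyclic, $D\cdot C=g-1$ and $h^0(D+C)=1$. These are the conditions on the divisor in the main theorem of \cite{KZ}.

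\begin{lem}\label{L:suff}
Suppose that $C^2=1$, $D\cdot C=g-1$, $h^0(D)\le\chi(D)$, and $h^i(D+mC)=0$ for $i>0$, $m\ge1$. Let $Z\subset X\setminus C$ be a subscheme of length $\ell=\chi(D)$. Then $\ci_Z(D+C)$ is a spectral sheaf if and only if
$$
h^0(\ci_Z(D))=0,\qquad h^0(\ci_Z(D+C))=1 .
$$
These conditions hold if $Z$ consists of $\ell$ general points.
\end{lem}

\begin{proof}
The conditions are clearly necessary. The first one implies that all lower twists have no sections. By \eqref{E:RR}, $h^0(D+mC)=\ell+m(m+1)/2$ for $m\ge1$. So the second one says that $H^0(D+C)\to H^0(\co_Z)$ is onto. Multiplying by the equation of $C$, which is invertible on $Z$, we get the same for $D+mC$, $m\ge1$. This gives \eqref{E:table} for $i=0$. Finally, a general point imposes one condition on any non-zero space of sections.
\end{proof}

\section{Pre-spectral data on blow-ups and coverings}

We first construct data in which $C$ moves in a linear system with one base point. For surfaces these are data of ``trivial'' algebras, cf.\ \cite{KuZ}. Then we deform them so that $C$ no longer moves.

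\begin{lem}\label{L:key}
Let $Y$ be a smooth projective variety of dimension $n\ge2$. Let $\pi:Y\to\PP^n$ be a finite morphism of degree $d$ which is \'etale over a point $o$, and put $H=\pi^*\co(1)$. Assume that
\begin{itemize}
\item[(a)] the preimage of every line through $o$ is irreducible;
\item[(b)] some line bundle $L$ satisfies $H^i(Y,L+mH)=0$ for $0<i<n$ and all $m\in\ZZ$.
\end{itemize}
Then one can number the points $p_1,\dots,p_d$ of $\pi^{-1}(o)$, add a multiple of $H$ to $L$, and choose integers $m_j$ so that the following holds. Let $X$ be the blow-up of $Y$ at $p_1,\dots,p_{d-1}$, with exceptional divisors $E_j$, and put
\begin{equation}\label{E:classes}
C=H-\sum_{j<d}E_j,\qquad D=L-\sum_{j<d}m_jE_j,\qquad \cf=\co_X(D+C).
\end{equation}
Then $C$ is ample, \eqref{E:table} holds for all $i$ and $m$, and \eqref{E:jets} holds at $p=p_d$.
\end{lem}

\begin{proof}
The morphism $\pi$ is flat, so $V=\pi_*L$ is a vector bundle. It splits by (b) and Horrocks' criterion. After twisting $L$ we can write
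$$
V=\bigoplus_{j=1}^d\co(m_j-1),\qquad m_1\ge\dots\ge m_d=0 .
$$
Let $V_r$ be the sum of the first $r$ summands. The fibre $V|_o$ is also the direct sum of the fibres of $L$ at the points of $\pi^{-1}(o)$. The rows of an invertible matrix can be permuted so that all leading principal minors are non-zero. Hence we can number the points so that
\begin{equation}\label{E:minors}
V_r|_o\longrightarrow L|_{p_1}\oplus\dots\oplus L|_{p_r}\quad\text{is bijective for every } r .
\end{equation}

Let $\sigma:\tilde Y\to X$ be the blow-up of $p=p_d$, with exceptional divisor $E_d$. Then $\tilde Y$ is the fibre product of $Y$ and the blow-up of $\PP^n$ at $o$. Projection from $o$ gives a flat morphism $f:\tilde Y\to\PP^{n-1}$ with $f^*\co(1)=\sigma^*C-E_d$. Its fibres are the curves $\Gamma_\lambda=\pi^{-1}(\lambda)$, where $\lambda$ is a line through $o$. The divisor $E_j$ is a section of $f$ and cuts out the smooth point $p_j$ on $\Gamma_\lambda$.

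\smallskip
{\it Step 1. The class $C$ is ample.} The base locus of $|C|$ is contained in $\{p\}$, so $C$ is semiample by Zariski's theorem. Let $W\subset\tilde Y$ be the strict transform of an integral curve in $X$. Both terms of $\sigma^*C\cdot W=f^*\co(1)\cdot W+E_d\cdot W$ are non-negative. If the first one is zero, then by (a) $W$ is the support of a fibre, and the second one is positive. So $C$ is positive on all curves, and therefore ample.

\smallskip
{\it Step 2. We have $Rf_*\co_{\tilde Y}(\sigma^*D)=0$.} It suffices to show that the restriction $L|_{\Gamma_\lambda}(-\sum m_jp_j)$ of $\sigma^*D$ to each fibre is acyclic. Its Euler characteristic is $\chi(V|_\lambda)-\sum m_j=0$. Suppose that it has a section $s\ne0$, and regard $s$ as a section of $V|_\lambda$. Let $k$ be its order of vanishing at $o$, and let $r$ be the number of indices with $m_j>k$. For $j>r$ the component of $s$ in $\co_\lambda(m_j-1)$ vanishes at $o$ to order greater than $m_j-1$, so it is zero. Thus $s$ is a section of $V_r|_\lambda$.

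Let $t$ be a local parameter of $\lambda$ at $o$. The value of $t^{-k}s$ at $o$ is a non-zero vector of $V_r|_o$. For $j\le r$ its image in $L|_{p_j}$ is zero, because $t$ is a local parameter at $p_j$ and $s$ vanishes there to order at least $m_j>k$. This contradicts \eqref{E:minors}.

\smallskip
{\it Step 3. The cohomology of $\cf$.} By step 2 and the projection formula, the line bundle
\begin{equation}\label{E:acyclic}
\sigma^*(\cf(mC))\otimes\co(-(m+1)E_d)=\co(\sigma^*D)\otimes f^*\co(m+1)
\end{equation}
is acyclic for every $m\in\ZZ$. Recall that $R\sigma_*\co(-kE_d)$ equals $\mm_p^k$ for $k\ge1$, and equals $\co_X$ for $1-n\le k\le0$.

For $m\ge0$ we find that $\cf(mC)\otimes\mm_p^{m+1}$ is acyclic. This gives \eqref{E:jets} and the vanishing of the higher cohomology of $\cf(mC)$, hence \eqref{E:table}. For $-n\le m\le-1$ we find that $\cf(mC)$ is acyclic. For $m<-n$ we take the Serre dual of \eqref{E:acyclic}, using $K_{\tilde Y}=\sigma^*K_X+(n-1)E_d$. It shows that $\omega_X\otimes\cf^{-1}(-mC)\otimes\mm_p^{-m-n}$ is acyclic. Hence $\omega_X\otimes\cf^{-1}(-mC)$ has no higher cohomology and has $h^0=\binom{-m-1}{n}$. By duality this is \eqref{E:table}.
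\end{proof}

\begin{lem}\label{L:projection}
Let $A$ be very ample on a smooth projective variety $Y$ of dimension $n\ge2$, and put $H=(n+2)A$. Then $h^0(H)\le H^n$. Moreover, there is a finite morphism $\pi:Y\to\PP^n$ with $\pi^*\co(1)=H$ which is \'etale over a point $o$, satisfies condition (a), and is such that some hyperplane through $o$ has smooth preimage.
\end{lem}

\begin{proof}
Put $e=n+2$. If $Y_1\in|A|$ is smooth, then $h^0(Y,jA)\le\sum_{i=0}^jh^0(Y_1,iA)$. By induction on the dimension, $h^0(Y,jA)\le A^n\binom{j+n}{n}$ for $j\ge0$. Since $e\ge4$, we have $(1+e)(1+e/2)\le e^2$, and so $\binom{e+n}{n}=\prod_{i=1}^n(1+e/i)\le e^n$. This proves the inequality.

Embed $Y$ by $|A|$, and let $S$ be the space of forms of degree $e$. We use the following theorem of Benoist \cite{Ben}: for an integral subvariety $W$ of dimension $k\ge2$ and $e\ge2$, the forms which do not cut out on $W$ an irreducible and generically reduced divisor form a closed set of codimension at least $\binom{e+k-1}{e}-k$. This number is at least $e-1=n+1$.

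Apply the theorem successively to $Y$ and to its reduced sections. We find that the $(n-1)$-tuples of forms whose zero set on $Y$ is not an irreducible curve have codimension at least $n+1$ in $S^{n-1}$. The hyperplanes in $\CC^n$ depend on only $n-1$ parameters. Hence for general $s_1,\dots,s_n\in S$, \emph{every} hyperplane in $\langle s_1,\dots,s_n\rangle$ cuts out an irreducible curve on $Y$. Take one more general form $s_0$, and put $\pi=(s_0:\dots:s_n)$, $o=(1:0:\dots:0)$. The remaining properties follow from Bertini's theorem.
\end{proof}

\begin{prop}\label{P:blowup}
Let $Y,A,H$ be as in lemma \ref{L:projection}, put $d=H^n$, and assume that $(n+1)A-K_Y$ is ample. Then there is a smooth divisor $\bar C\in|H|$ with the following property. If $X$ is the blow-up of $Y$ at $d-1$ general points of $\bar C$, and $C$ is the strict transform of $\bar C$, then $h^0(X,\co_X(C))=1$ and there is a strict pre-spectral datum $(X,C,\cf)$. If the points are very general, then \eqref{E:jets} holds at some point of $C$.
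\end{prop}

\begin{proof}
Take $\pi$ and $o$ from lemma \ref{L:projection}, and let $\bar C$ be the smooth preimage of a hyperplane through $o$. It is ample, hence irreducible. Put $L=K_Y+A$. Both $L-K_Y$ and $H-L$ are ample, so condition (b) follows from Kodaira vanishing. Thus lemma \ref{L:key} applies.

Let $U\subset\bar C^{\,d}$ be the irreducible variety of $d$-tuples of distinct points. Blowing up the first $d-1$ points, we get a smooth projective family $X_u$, $u\in U$. Define $C_u$ and $\cf_u$ by \eqref{E:classes}, with $L$ and the $m_j$ given by the lemma. The class $C_u$ is represented by the strict transform of $\bar C$, which is smooth and irreducible. The conclusions of the lemma hold at $u_0=(p_1,\dots,p_d)$.

On a Zariski neighbourhood of $u_0$ the class $C_u$ is ample. By relative Serre vanishing and duality, on this neighbourhood $\cf_u(mC_u)$ has cohomology only in degree $0$ for $m\gg0$, and only in degree $n$ for $m\ll0$, uniformly in $u$. For each of the finitely many other $m$, at most one cohomology group is non-zero at $u_0$. Semicontinuity and the constancy of the Euler characteristic now give \eqref{E:table}, for all $i$ and $m$, on a smaller neighbourhood. There, for each $m$, bijectivity in \eqref{E:jets} at the $d$-th point is a non-empty open condition. So \eqref{E:jets} holds for very general $u$.

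The image of $H^0(Y,H)$ in $H^0(\bar C,H)$ has dimension at most $d-1$ by lemma \ref{L:projection}. Hence a section of $H$ vanishing at $d-1$ general points of $\bar C$ vanishes on $\bar C$. This means that $h^0(X_u,C_u)=1$ for general $u$.
\end{proof}

\begin{thm}\label{T:main}
Let $Y$ be a smooth projective variety of dimension $n\ge2$. For every sufficiently large $N$ there are $N$ distinct points of $Y$ whose blow-up $X$ carries a strict pre-spectral datum $(X,C,\cf)$ such that $C$ is smooth, $h^0(X,\co_X(C))=1$, and \eqref{E:jets} holds at some point of $C$.
\end{thm}

\begin{proof}
Fix a very ample $A_0$ on $Y$. Let $Y'$ be the blow-up of $Y$ at $r$ distinct points, with exceptional divisors $E_i'$. The free linear systems $|A_0|$ and $|A_0-E_i'|$ together embed $Y'$ in a product of projective spaces. So
$$
A=mA_0-\sum_{i=1}^r\mu_iE_i'
$$
is very ample whenever all $\mu_i$ are positive and $m>\sum\mu_i$. Since $K_{Y'}=K_Y+(n-1)\sum E_i'$, the same observation shows that $(n+1)A-K_{Y'}$ is ample once $m-\sum\mu_i$ exceeds a constant depending only on $Y$, $A_0$ and $r$. Proposition \ref{P:blowup} then applies to $Y'$, and the new points can be taken outside the $E_i'$. The total number of points is
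$$
r+(n+2)^n\Bigl(m^nA_0^n-\sum\mu_i^n\Bigr)-1 .
$$

It remains to show that every large $N$ has this form. Choose $r$ with $2^n<r\le2^n+(n+2)^n$ such that $a=(N+1-r)/(n+2)^n$ is an integer. By Hua's theorem on Waring's problem \cite[Ch.~2]{Va}, for $r>2^n$ every sufficiently large integer is a sum of exactly $r$ positive $n$-th powers. Let $c$ be a threshold valid for all $r$ in our range. Take the least $m>0$ with $m^nA_0^n-a\ge c$, and write $m^nA_0^n-a=\sum_{i=1}^r\mu_i^n$. As $N\to\infty$ we have $m\to\infty$, and $\sum\mu_i^n=O(m^{n-1})$ by the minimality of $m$. Hence $\sum\mu_i=o(m)$, as required.
\end{proof}

Together with theorem \ref{T:operators}, this gives the following.

\begin{cor}\label{C:fields}
Every finitely generated field of transcendence degree two over $\CC$ is the field of fractions of a commutative rank one subalgebra of $\hat D$ which has a smooth spectral surface and contains no operator of order one.
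\end{cor}

\begin{rem}
The blow-ups cannot be avoided. By lemma \ref{L:nec}, a surface with even intersection form is never spectral. The same lemma gives $N\ge\tau(Y)-1$, so the bound on $N$ must depend on $Y$.
\end{rem}

The Godeaux surfaces of \cite{KZ} have ample canonical class, and we now impose this condition too. The sheaf will be built from $2\times2$ matrices, as in the spectral correspondence of \cite{BNR}; cf.\ \cite{PN} for Ulrich line bundles on double planes. The computation of the fundamental group follows Catanese's method for bidouble covers \cite{Ca}.

\begin{thm}\label{T:ample}
For every smooth projective surface $Y$ there is a strict pre-spectral datum $(X,C,\cf)$ such that
\begin{itemize}
\item[$(i)$] $C$ is smooth, $h^0(X,\co_X(C))=1$, and $K_X$ is ample;
\item[$(ii)$] there is a generically finite morphism $X\to Y$ of degree four inducing an isomorphism of fundamental groups.
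\end{itemize}
Moreover, $p_g(X)$ can be made arbitrarily large.
\end{thm}

\begin{proof}
Let $(X_0,C_0,\cf_0)$ be a datum on a blow-up of $Y$ given by proposition \ref{P:blowup}, and let $s$ be the equation of $C_0$. Take $k\ge1$ so large that $kC_0$ and $(k+1)C_0$ are very ample and $2K_{X_0}+(4k+3)C_0$ is ample.

\smallskip
{\it Step 1. The branch curves.} For $i=1,2$ choose $a_i\in H^0(kC_0)$ and $b_i\in H^0((k+1)C_0)$ such that $sa_1a_2b_1b_2$ defines a simple normal crossing divisor. Then choose successively general $c_1,c_2\in H^0(kC_0)$, and put
$$
f_i=sa_i^2+b_ic_i,\qquad B_i=\{f_i=0\},\qquad B_0=C_0 .
$$
As $c_i$ varies, the base points of $B_i$ are the finitely many points where $b_i=sa_i=0$. At these points $c_i\ne0$. The formula $df_i=c_i\,db_i+d(sa_i^2)$ shows that $B_i$ is smooth at them, and transversal to $B_0$ at those lying on $B_0$. Since $b_1\neq0$ at the base points of $B_2$, a general $B_1$ avoids them. By Bertini's theorem, $B=B_0+B_1+B_2$ is a simple normal crossing divisor with smooth $B_i$. Note also that $sa_i,b_i,c_i$ have no common zero.

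\smallskip
{\it Step 2. The surface.} Let $\mathcal R=\bigoplus_{j\in\ZZ}\co_{X_0}(jC_0)$, with the $j$-th summand placed in degree $2j$. Put
$$
\mathcal R'=\mathcal R[x]/(x^2-s),\qquad \mathcal S=\mathcal R'[z_1,z_2]/(z_1^2-f_1,\ z_2^2-f_2),
$$
where $\deg x=1$ and $\deg z_i=2k+1$. Let $\rho:X=\Spec\mathcal S_0\to X_0$. Near each point of $X_0$ one of $s,f_1,f_2$ is invertible, and $X$ is obtained by extracting square roots of the quotients of the other two by it. So $X$ is a smooth $(\ZZ/2)^2$-cover branched along $B$. Also $\mathcal S$ locally contains a unit of degree one. Hence $\mathcal S_m=\rho_*\co_X(mC)$, where $C=\{x=0\}$ is a smooth divisor with $2C=\rho^*C_0$. We have
\begin{align*}
\mathcal S_0&=\co\oplus\co(-(k+1)C_0)^{\oplus2}\oplus\co(-(2k+1)C_0),\\
\mathcal S_1&=\co\oplus\co(-kC_0)^{\oplus2}\oplus\co(-(2k+1)C_0).
\end{align*}
Thus $X$ is connected, $h^0(X,\co_X(C))=1$, and $p_g(X)=h^2(\mathcal S_0)$ tends to infinity with $k$. The curve $C$ is ample, hence irreducible. The class $2K_X=\rho^*(2K_{X_0}+B)$ is ample by the choice of $k$.

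\smallskip
{\it Step 3. The sheaf.} Let $\mathcal N^{(i)}=\mathcal R'e_0\oplus\mathcal R'e_1$ with $\deg e_0=0$, $\deg e_1=1$, and define
$$
z_ie_0=xa_i\,e_0+c_i\,e_1,\qquad z_ie_1=b_i\,e_0-xa_i\,e_1 .
$$
This operator is homogeneous of degree $2k+1$, and its square is $f_i$. Its matrix is traceless and vanishes nowhere by step 1, so it has a cyclic vector at each point. Therefore $\mathcal N^{(i)}$ is an invertible module over $\mathcal R'[z_i]/(z_i^2-f_i)$. Then $\cf_0\otimes(\mathcal N^{(1)}\otimes_{\mathcal R'}\mathcal N^{(2)})$ is an invertible graded $\mathcal S$-module, and its part of degree zero is a line bundle $\cf$ on $X$.

Over $\mathcal R$, the module $\mathcal N^{(1)}\otimes_{\mathcal R'}\mathcal N^{(2)}$ is free, with $1,3,3,1$ generators of degrees $0,1,2,3$. Hence for all $j\in\ZZ$
\begin{align*}
\rho_*\cf(2jC)&=\cf_0(jC_0)\oplus\cf_0((j-1)C_0)^{\oplus3},\\
\rho_*\cf((2j+1)C)&=\cf_0(jC_0)^{\oplus3}\oplus\cf_0((j-1)C_0).
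\end{align*}
The same formulas give the direct images of $\co(2j)$ and $\co(2j+1)$ under the map $\PP^2\to\PP^2$ which squares the coordinates. So \eqref{E:table} for $\cf_0$ implies \eqref{E:table} for $\cf$, for all $i$ and $m$.

\smallskip
{\it Step 4. The fundamental group.} Let $\Pi=\pi_1(X_0\setminus B)$, and let $\gamma_i$ be a meridian of $B_i$. By Nori's theorem \cite[Prop.~3.27]{No}, applied to a nodal curve whose components are smooth and of positive self-intersection, the kernel $\Pi_0$ of $\Pi\to\pi_1(X_0)$ is abelian. The element $\gamma_i$ commutes with the image of the fundamental group of the normal circle bundle over $B_i\setminus\operatorname{Sing}B$. This image maps onto $\pi_1(X_0)$ by the Lefschetz theorem. So the $\gamma_i$ are central in $\Pi$, and they generate $\Pi_0$.

An exceptional curve of $X_0\to Y$ is a sphere having intersection number one with $C_0$. It gives the relation $\gamma_0\gamma_1^{2k+1}\gamma_2^{2k+1}=1$, so $\Pi_0=\langle\gamma_1,\gamma_2\rangle$. The group $\Pi'=\pi_1(X\setminus\rho^{-1}B)$ is the kernel of a homomorphism $\Pi\to(\ZZ/2)^2$ which takes $\gamma_1,\gamma_2$ to a basis. Therefore $\Pi'\to\pi_1(X_0)$ is onto, with kernel $\langle\gamma_1^2,\gamma_2^2\rangle$. The elements $\gamma_i^2$ are meridians of the ramification curves, so they are killed by the surjection $\Pi'\to\pi_1(X)$. Hence $\pi_1(X)\simeq\pi_1(X_0)\simeq\pi_1(Y)$.
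\end{proof}

\begin{rem}
The proof also applies to $X_0=\PP^2$, a line $C_0$, $\cf_0=\co$ and $k=1$, with another line in place of the exceptional curve. It gives a strict datum on a simply connected surface with $p_g=K_X^2=1$ and $K_X$ ample, where $C$ has genus two and $h^0(X,\co_X(C))=1$.
\end{rem}

\section{Examples of small genus}

Polarised surfaces of sectional genus two were classified in \cite{BLP}, with refinements in \cite{Se}. The next theorem shows that, in this range, the spectral sheaf imposes no condition on the surface.

\begin{thm}\label{T:genus}
Let $C$ be an integral ample curve of arithmetic genus $g\le2$ on a smooth projective surface $X$.
\begin{itemize}
\item[$(i)$] The pair $(X,C)$ has a spectral sheaf if and only if $C^2=1$.
\item[$(ii)$] The pairs with $C^2=1$, $h^0(X,\co_X(C))=1$ and $g\le1$ are exactly the pairs $(\Sym^2\Gamma,\,p+\Gamma)$, where $\Gamma$ is an elliptic curve and $p\in\Gamma$.
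\end{itemize}
\end{thm}

\begin{proof}
By lemma \ref{L:nec} we may assume $C^2=1$. For $(i)$ we look for a divisor $D$ as in lemma \ref{L:suff}. Put $\nu=\co_C(C)$.

Being ample, $C$ generates $\Alb X$. So $q\le g$, and $C$ is smooth if $q=g$. In that case $H_1(C,\ZZ)\to H_1(X,\ZZ)$ is onto by the Lefschetz theorem, so the Jacobian of $C$ is isomorphic to $\Alb X$.

Suppose first that $q=g\ge1$ and that the Albanese image is a curve. Then the Albanese map is a retraction $\alpha:X\to C$. Its fibres have degree one with respect to $C$, so they are integral. If their genus were positive, $K_{X/C}$ would be nef, by Arakelov's theorem or by the canonical bundle formula. But $K_{X/C}\cdot C=-C^2<0$. Hence $X=\PP(\mathcal E)$, where $\mathcal E=\alpha_*\co_X(C)$ is an extension
\begin{equation}\label{E:ext}
0\to\co_C\to\mathcal E\to\nu\to0 .
\end{equation}
A general line bundle $M$ of degree $g-1$ on $C$ has $h^1(M+j\nu)=0$ for all $j\ge0$. Then $h^1(\Sym^m\mathcal E\otimes M)=0$ for $m\ge0$, so $D=\alpha^*M$ satisfies the hypotheses of lemma \ref{L:suff}.

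In all other cases put
$$
D=K_X+(2-g)C+\eta ,
$$
where $\eta=0$ if $q\le1$, and $\eta\in\Pic^0X$ is general if $q=2$. Then $D\cdot C=g-1$, and $D+mC$ has no higher cohomology for $m\ge1$ by Kodaira vanishing. It remains to check that $h^0(D)\le\chi(D)$. For $g\le1$ this is again Kodaira vanishing. For $g=2$ and $q\le1$ it reads $p_g\le1-q+p_g$. For $g=q=2$ the Albanese map is generically finite, and then $h^i(K_X+\eta)=0$ for $i>0$ and general $\eta$ by the generic vanishing theorem \cite{GL}. This proves $(i)$.

Let $g\le1$ and $h^0(X,\co_X(C))=1$. Then the non-zero space $H^0(C,\nu)$ embeds in $H^1(X,\co_X)$. So $q=g=1$, we are in the first case, and \eqref{E:ext} does not split. The non-split extension is unique up to isomorphism, so $(X,C)$ is determined by the elliptic curve $C$ and the line bundle $\nu$ of degree one. On the other hand, the curve $p+\Gamma\subset\Sym^2\Gamma$ pulls back to $p\times\Gamma+\Gamma\times p$ on $\Gamma\times\Gamma$. It is therefore ample, with normal bundle $\co_\Gamma(p)$, and its space of sections is $\Sym^2H^0(\co_\Gamma(p))=\CC$. This proves $(ii)$.
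\end{proof}

\begin{rem}
Proposition 4.1 of \cite{KZ} asserts that $h^0(X,\co_X(C))\ge2$ for all smooth pre-spectral data with $g\le1$. The pairs in $(ii)$ are counterexamples, and the only ones. A spectral sheaf on them can be seen directly. Take $M\not\simeq\co_\Gamma(p)$ of degree one, and let $\cf$ be the symmetric descent of $M\boxtimes M$. Then $H^0(\cf(mC))=\Sym^2H^0(\Gamma,M(mp))$ has the required dimension.
\end{rem}

\begin{rem}\label{R:anghel}
Part $(i)$ fails without a bound on the genus. Anghel \cite[Th.~1.1]{An} gives a surface $Y$ of general type with a very ample $H$ such that $H^2<\tau(Y)$. The members of a Lefschetz pencil in $|H|$ have at most one node and are $2$-connected \cite{VdV}, so they are irreducible. Blow up all base points but one. By step 1 in the proof of lemma \ref{L:key}, we get a smooth ample curve with $C^2=1$ on a surface of signature $\tau(Y)-H^2+1>1$. By lemma \ref{L:nec} there is no spectral sheaf.
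\end{rem}

We turn to the surfaces of \cite[Th.~4.1]{KZ}. Let $G=\ZZ/5$ act on $\PP^3$ by $z_i\mapsto\varepsilon^iz_i$, $i=1,\dots,4$, where $\varepsilon$ is a primitive fifth root of unity. The invariant quintic forms give a linear system $\PP^{11}$. Let $\ca\subset\PP^{11}$ be the open set of smooth quintics $Q$ on which $G$ acts freely and whose coordinate plane sections are smooth. Write $\varphi:Q\to X=Q/G$, let $K=K_X$, and let $C_i$ be the image of $Q\cap\{z_i=0\}$.

We use the following facts from \cite[\S4]{KZ}; for the lattice see also \cite{BBS}. The surfaces $X$ depend on eight moduli. They have $p_g=q=0$, $K^2=1$, and $K$ is ample. The torsion subgroup $T$ of $\Pic X=H^2(X,\ZZ)$ has order five, and its non-zero elements are the classes $C_i-K$. The curves $C_i$ have genus two and $h^0(X,\co_X(C_i))=1$. The lattice $K^\perp/T$ is the negative definite lattice $E_8$. So there are $1200$ \emph{roots}, that is, classes $E\in\Pic X$ with $E\cdot K=0$ and $E^2=-2$.

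As in \cite{KZ}, \emph{deformation equivalence} of pre-spectral data is generated by smooth proper families over a disc all of whose fibres are pre-spectral data. The sheaf in such a family is understood to be coherent and flat over the disc.

\begin{thm}\label{T:godeaux}
Let $X=Q/G$ with $Q\in\ca$, and let $C$ be one of the curves $C_i$.
\begin{itemize}
\item[$(i)$] Every spectral sheaf of $(X,C)$ is either $\co_X(K+C+E)$, where $E$ is a root, or $\ci_x(K+C+\beta)$, where $\beta\in T$ and $x\in X\setminus C$. For each $\beta$, the points $x$ for which the latter sheaf is spectral form a dense Zariski open subset of $X$.
\item[$(ii)$] For $Q$ in a dense Zariski open subset of $\ca$, all $1200$ sheaves $\co_X(K+C+E)$ are spectral, for each of the four curves. In particular, all $1200$ divisors $D=K+E$ are acyclic and satisfy $h^0(D+C_i)=1$.
\item[$(iii)$] The pre-spectral data $(X,C_i,\cf)$ with $Q\in\ca$ form exactly six deformation classes. One of them consists of all data with invertible $\cf$.
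\end{itemize}
\end{thm}

Thus the finiteness of the set of spectral sheaves, stated in \cite{KZ}, holds only for the invertible ones. The main point of the proof is that the monodromy acts transitively on the roots, including their torsion parts. The first claim is essentially contained in \cite{KZ}.

\begin{claim}\label{cl:criterion}
For a root $E$, the sheaf $\co_X(K+C+E)$ is spectral if and only if $h^0(K+E)=0$ and $E|_C$ is non-trivial. In that case $K+E$ is acyclic. Such roots exist for every $(X,C)$.
\end{claim}

\begin{proof}
Put $D=K+E$. Then $\chi(D)=0$ and $h^2(D)=h^0(-E)=0$. So the necessary condition $h^0(D)=0$ means that $D$ is acyclic. Assume it holds. Then $H^i(X,D+C)=H^i(C,K_C+E|_C)$, and $h^0(D+C)=1$ if and only if $E|_C$ is non-trivial. In this case $D+C$ has no higher cohomology. The same follows for $D+mC$, $m\ge2$, since its degree on $C$ is at least $3$. Now apply lemma \ref{L:suff} with $Z=\emptyset$.

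Consider the five roots $E+\beta$, $\beta\in T$. An effective divisor in the class $K+E+\beta$ has degree one with respect to $K$, so it is an integral curve. Two such curves with different $\beta$ would have intersection number $-1$. So the first condition fails for at most one $\beta$. Since $\varphi^{-1}(C)$ is connected, $T$ embeds in $\Pic C$, and the second condition also fails for at most one $\beta$.
\end{proof}

\begin{claim}\label{cl:pencil}
A general pencil in $\PP^{11}$ has a smooth base curve. The singular locus of each of its singular members is either one $G$-orbit of five nodes, or one coordinate point with Milnor number $4$.
\end{claim}

\begin{proof}
The system contains all $z_i^5$, so it has no base points, and the first assertion follows. The group $G$ acts freely outside the set $\Sigma$ of the four coordinate points. For distinct $i,j,k$ there is an invariant monomial $z_kz_i^az_j^{4-a}$ with $0\le a\le4$. On the open set $z_iz_j\ne0$, the ring of invariants is generated by $(z_j/z_i)^{\pm5}$ and the quotients of these two monomials by $z_i^5$. So our system embeds the smooth variety $(\PP^3\setminus\Sigma)/G$ in projective space. Its dual variety is irreducible. If the dual variety is a hypersurface, then by biduality a general tangent hyperplane cuts out a surface with exactly one singular point, a node.

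The quintics through a point $P\in\Sigma$ form a hyperplane in $\PP^{11}$, and $P$ is their only base point. So a general one is smooth outside $P$. Let $P=(1:0:0:0)$, put $z_1=1$, and give $z_2,z_3,z_4$ the weights $1,2,3$. The weight of every invariant quintic monomial is divisible by $5$, and $z_2^5$ and $z_3z_4$ are among those of weight $5$. So the general singularity at $P$ is semi-quasihomogeneous, with the Milnor number of $z_2^5+z_3z_4$, which is $4$. The substitution $z_i\mapsto z_{2i}$, with indices modulo $5$, preserves the system and permutes $\Sigma$ transitively. A general pencil meets each of these loci of singular quintics only in general points, and the claim follows.
\end{proof}

Fix such a pencil and a member $Q\in\ca$ of it. Join $Q$ to the singular members by a distinguished system of paths. The quotient of a member with five nodes has one node. It gives a vanishing cycle $\delta\in H_2(X,\ZZ)=\Pic X$, which is a root. By the Picard--Lefschetz formula, the reflection $s_\delta(v)=v+(v\cdot\delta)\delta$ belongs to the monodromy group of the family over $\ca$.

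\begin{claim}\label{cl:generate}
These vanishing cycles generate $K^\perp$, including its torsion subgroup $T$.
\end{claim}

\begin{proof}
Since $Q$ is simply connected and $H_2(G,\ZZ)=0$, Hopf's exact sequence shows that $\varphi_*:H_2(Q,\ZZ)\to H_2(X,\ZZ)$ is onto. The number $K\cdot\varphi_*v$ is the degree of $v$ in $\PP^3$. Hence $K^\perp$ is the image of the kernel of $H_2(Q,\ZZ)\to H_2(\PP^3,\ZZ)$.

This kernel is generated by the second homology groups of the Milnor fibres of all singular points of the pencil, transported to $Q$ along the paths. For Lefschetz pencils this is the classical theorem, see \cite{La}. Our case follows by a small, non-invariant, perturbation of the pencil, which splits each singular point into nodes whose vanishing cycles lie in its Milnor fibre. The transport in our pencil is compatible with taking quotients by $G$. The five nodes of an orbit contribute $\pm\delta$ to $H_2(X,\ZZ)$.

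Let $M$ be a $G$-invariant Milnor fibre at a point of $\Sigma$. By claim \ref{cl:pencil} it is homotopy equivalent to a bouquet of four $2$-spheres, and $G$ acts on it freely. So $M/G$ has Euler characteristic $1$ and $b_1=0$. Being a Stein surface, it has the homotopy type of a two-dimensional complex. Hence $H_2(M/G,\ZZ)$ is torsion free of rank zero, that is, it vanishes. Thus $H_2(M,\ZZ)$ contributes nothing to $H_2(X,\ZZ)$.
\end{proof}

\begin{claim}\label{cl:transitive}
The monodromy group of the family over $\ca$ is transitive on the $1200$ roots.
\end{claim}

\begin{proof}
Let $W$ be the group generated by the reflections $s_\delta$, and let $\Delta$ be the union of the $W$-orbits of the vanishing cycles. Then $W$ contains the reflections in all elements of $\Delta$, and it acts trivially on $T$. By claim \ref{cl:generate}, the image of $\Delta$ in $K^\perp/T$ is a root system which generates a unimodular lattice of rank eight. So it is the whole system $E_8$.

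Lift a set of simple roots to $\Delta$, and let $\Lambda$ be the span of the lifts. Then $K^\perp=\Lambda\oplus T$. The reflections in the lifts act transitively on the $240$ roots of $\Lambda$, so these lie in $\Delta$. By claim \ref{cl:generate} again, $\Delta\not\subset\Lambda$. So $\Delta$ contains some $r+\beta$, where $r$ is a root of $\Lambda$ and $0\ne\beta\in T$. For $\gamma\in T$ we have
$$
s_rs_{r+\beta}(r+\gamma)=s_r(-r+\gamma-2\beta)=r+\gamma-2\beta .
$$
Since $2\beta$ generates $T$, the orbit of $r$ contains $r+T$. Therefore it contains all roots.
\end{proof}

\begin{proof}[Proof of theorem \ref{T:godeaux}]
$(i)$ By lemma \ref{L:nec}, a spectral sheaf is $\ci_Z(K+C+E)$, where $E\cdot K=0$ and $Z$ has length $\chi(K+E)=1+E^2/2$. The lattice $K^\perp/T$ is even and negative definite. So either $E$ is a root and $Z=\emptyset$, or $E\in T$ and $Z$ is a point. For $\beta\in T$ we have $h^0(K+\beta)\le1=\chi(K+\beta)$, so by Kodaira vanishing lemma \ref{L:suff} applies to $D=K+\beta$.

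$(ii)$ Since $p_g=q=0$, the relative Picard scheme of our family is \'etale over $\ca$. The roots form in it a finite \'etale cover $\tilde\ca\to\ca$ of degree $1200$. By claim \ref{cl:transitive}, $\tilde\ca$ is connected, hence irreducible. By claim \ref{cl:criterion} and semicontinuity, the pairs $(Q,E)$ for which $\co_X(K+C_i+E)$ is not spectral form a proper closed subset of $\tilde\ca$. It remains to remove from $\ca$ the images of these four subsets.

$(iii)$ In a family over a disc, the classes of $K$, $C$ and $c_1(\cf)$ in $H^2(X,\ZZ)$ are constant. By $(i)$, the class $c_1(\cf)-K-C$ is either a root or $j(C-K)$ with $j\in\ZZ/5$. These six cases all occur, and they are preserved by deformation.

Fix $i$. The data of the first kind are parametrised by a non-empty Zariski open subset of $\tilde\ca$. By lemma \ref{L:suff}, the data with a given $j$ are parametrised by a non-empty Zariski open subset of the total space of the family of surfaces over $\ca$. All six parameter spaces are connected manifolds, and locally each carries a flat family of data. So each gives one deformation class. Finally, the substitution $z_i\mapsto z_{2i}$ normalises $G$, preserves $\ca$, and permutes the four curves transitively. Hence the classes do not depend on $i$.
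\end{proof}

Theorem \ref{T:genus} and remark \ref{R:anghel} leave the following problem.

\begin{que}
What is the least arithmetic genus of an integral ample curve $C$ with $C^2=1$ on a smooth surface $X$ such that $(X,C)$ has no spectral sheaf?
\end{que}

\end{document}
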